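\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\les}{\lesssim}
\newcommand{\what}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering for the Boson Star Equation]{A short proof of modified scattering for the Boson Star Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pusateri's theorem on global existence, sharp decay and modified scattering for small solutions of the three-dimensional boson star equation. The weighted estimates follow from one commutator formula. The phase correction comes from comparing the density of the solution with a density of freely moving classical particles. No Littlewood--Paley decomposition is used, and the nonlinearity is never integrated by parts. The argument requires less of the initial data than the original one.
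\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Equation}
This note concerns the Cauchy problem
\begin{equation}\label{eq}
i\partial_t u-\sqrt{1-\Delta}\,u=-\big(|x|^{-1}\ast|u|^2\big)u,\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^3\to\mathbb{C}$. It is the mean field equation for gravitating relativistic bosons \cite{ES}. For a dispersing solution the potential $|x|^{-1}\ast|u|^2$ has size $t^{-1}$, so its effect accumulates logarithmically in time. Pusateri \cite{P} proved that {\em small localized solutions are global, decay at the linear rate, and become free after an explicit correction of the phase}. Our purpose is to prove this theorem by elementary means.

\subsection{Background and known results}
Well-posedness for \eqref{eq} is studied in \cite{L,HL}, blow-up of large solutions in \cite{FL}, and the failure of linear scattering in \cite{CO}. The proof in \cite{P} is a space-time resonance analysis. It decomposes the nonlinearity dyadically in up to five frequencies, estimates the pieces as pseudo-products, and integrates by parts in the various frequency configurations. The same method underlies later work on the two-dimensional equation \cite{KLY} and on Dirac--Hartree equations \cite{CKLY,LY}. We are not aware of a different proof for \eqref{eq}.

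For the Hartree equation with dispersion $-\Delta$, modified scattering is due to Hayashi and Naumkin \cite{HN}. Several other proofs are available \cite{KP,VH,NY,PX}. They exploit the Galilean invariance or the explicit Schr\"odinger propagator.

The work closest to ours in method is that of Nguyen and You \cite{NY} on the nonrelativistic equation. Two ideas used below appear there. One is to commute the weights with the potential, and to bound the potential through the $L^1$ and $L^\infty$ norms of the density. The other is to treat the error in the asymptotic equation by H\"older continuity of the Fourier transform of the profile at low frequencies of the potential, and by Plancherel's theorem at high ones. From \cite{HN,KP,P} we take the general scheme, in which slowly growing energy norms are combined with a uniform bound in Fourier space. The form of the linear estimate, and the cancellation behind the weighted estimates, come from \cite{P}.

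What we add is a short way to carry out these steps for relativistic dispersion. Lemma \ref{lemcomm} replaces Galilean invariance. Lemma \ref{lemasym} identifies the phase without any asymptotic formula for the propagator. Frequency weights are ignored throughout the nonlinear analysis and are recovered at the end by interpolation. Interpolating convergence in a weak norm against slow growth in a strong one is a familiar device; see for instance \cite{PX}.

\subsection{Main Result}

\begin{theorem}\label{maintheo}
Let $N\geq48$ be an integer. There is $\bar\e_0>0$ such that, if
\begin{equation}\label{initdata}
\|u_0\|_{H^N}+\|\jp{x}^2u_0\|_{L^2}\leq\e_0\leq\bar\e_0,
\end{equation}
then \eqref{eq} has a global solution $u\in C(\R;H^N)$, unique in $C(\R;H^1)$, and
\begin{equation}\label{decay}
\sup_{t\in\R}\,(1+|t|)^{3/2}\|u(t)\|_{L^\infty}\les\e_0.
\end{equation}
Let $\varphi:\R^3\to[0,1]$ be smooth and equal to $1$ on the unit ball, and set
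\begin{equation}\label{B}
B(t,\xi):=\frac1{(2\pi)^3}\int_0^t\int_{\R^3}\Big|\frac{\xi}{\jp\xi}-\frac{\s}{\jp\s}\Big|^{-1}|\what u(s,\s)|^2\,d\s\;\varphi(\xi s^{-1/300})\,\frac{ds}{s+1}.
\end{equation}
Then there is a function $f_+$ such that, for all $t\geq0$,
\begin{equation}\label{scatt}
\big\|(1+|\xi|)^{10}\big[e^{-iB(t,\xi)}e^{it\jp\xi}\what u(t,\xi)-f_+(\xi)\big]\big\|_{L^\infty_\xi}\les\e_0(1+t)^{-1/200}.
\end{equation}
Negative times are described by applying this to the solution $\overline{u}(-t,x)$.
\end{theorem}

This contains \cite[Theorem 1.1]{P}. There $N=1000$, smallness of $\|\jp x^2u_0\|_{H^2}$ and $\|(1+|\xi|)^{10}\what{u_0}\|_{L^\infty}$ is assumed as well, $\varphi$ has compact support, and the rate is $(1+t)^{-p_1}$ for some $0<p_1<1/1000$. Here $\varphi\equiv1$ is also allowed.

\begin{remark}
Two signs are misprinted in the statement in the arXiv version of \cite{P}. The weight in \eqref{decay} appears as $(1+|t|)^{-3/2}$, which is a weaker assertion, and the factor in \eqref{scatt} appears as $e^{+iB}$. The latter formula follows from ours on replacing $\varphi$ by $-\varphi$. For a cutoff equal to $1$ near the origin, the sign in \eqref{scatt} is forced whenever $u_0\neq0$. Indeed, $|\xi/\jp\xi-\s/\jp\s|\leq2$ and conservation of mass give $\partial_tB\geq\|u_0\|_{L^2}^2/(2+2t)$ for fixed $\xi$ and large $t$, so $e^{2iB}$ has no limit. On the other hand $\|f_+\|_{L^2}=\|\what{u_0}\|_{L^2}\neq0$ by \eqref{scatt}.
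\end{remark}

\subsection*{Notations}
We write $\what h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, so that $|x|^{-1}$ has transform $4\pi|\xi|^{-2}$. We set $D=-i\nabla$ and
\[
\Lambda(\xi):=\jp\xi=\sqrt{1+|\xi|^2},\qquad v(\xi):=\nabla\Lambda(\xi)=\xi/\jp\xi,
\]
and abbreviate $\Lambda(D)$ to $\Lambda$. The map $v$ and all its derivatives are bounded. It is a diffeomorphism of $\R^3$ onto the open unit ball. The eigenvalues of $\nabla v$ are $\jp\xi^{-1}$, $\jp\xi^{-1}$ and $\jp\xi^{-3}$, so
\begin{equation}\label{jac}
\det\nabla v(\xi)=\jp\xi^{-5}.
\end{equation}
Implicit constants depend only on $N$.

\section{Main ideas}\label{secideas}
The profile $f(t):=e^{it\Lambda}u(t)$ solves
\begin{equation}\label{ode}
\partial_tf=i\N_t(f),\qquad \N_t(f):=e^{it\Lambda}(Vu),
\end{equation}
where, for any $f$ and $t$, we put
\begin{equation}\label{defV}
u:=e^{-it\Lambda}f,\qquad\rho:=|u|^2,\qquad V:=|x|^{-1}\ast\rho.
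\end{equation}
We regard \eqref{ode} as an ordinary differential equation in the Banach space $Y$ with norm
\[
\|f\|_Y:=\|f\|_{H^N}+\|\jp x^2f\|_{L^2}.
\]

\subsection*{Norms and decay}
The only bootstrap assumption is that $\|u\|_{L^2}+(1+t)^{3/2}\|u\|_{L^\infty}$ is small. It implies that $\|f\|_Y$ grows slowly. Slow growth implies in turn that $\jp\xi^{10}\what f$ stays bounded, and a linear estimate then returns the decay.

\subsection*{Weighted Estimates}
A weight $x_j$ on $f$ corresponds to the operator $x_j-tv_j(D)$ acting on $u$. Its commutator with $V$ is $-t[v_j(D),V]$. We write $[v_j(D),V]$ as an average of translates of $\nabla V$ composed with translations. Each factor of $t$ is thus accompanied by a derivative of $V$, which gains $t^{-1}$.

\subsection*{Asymptotic analysis}
Release particles from the origin with momentum distribution $(2\pi)^{-3}|\what f|^2$, and let $\mu$ be their density at time $t$. Up to the cutoff and the factor $t/(t+1)$, the function $\partial_tB$ is the Coulomb potential of $\mu$ at the point $tv(\xi)$. At low frequencies, one Taylor expansion allows us both to replace $\rho$ by $\mu$ and to evaluate the potential at that point. High frequencies are negligible because $\rho$ and $\mu$ are $O(t^{-3/2})$ in $L^2$.

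\section{Strategy of the proof}\label{secstra}
We begin with the local theory. Since $\nabla\Lambda$ and $\nabla^2\Lambda$ are bounded, $e^{it\Lambda}$ is a strongly continuous group on $Y$. Hardy's inequality gives
\begin{equation}\label{hardy}
\big\||x|^{-1}\ast(h_1h_2)\big\|_{L^\infty}\les\|\nabla h_1\|_{L^2}\|h_2\|_{L^2}.
\end{equation}
By the Leibniz rule, $(h_1,h_2)\mapsto|x|^{-1}\ast(h_1h_2)$ is therefore bounded from $H^N\times H^N$ to $W^{N,\infty}$, and functions in $W^{N,\infty}$ are multipliers of $Y$. Hence $\N_t(f)$ is continuous in $(t,f)$, and Lipschitz in $f$ on bounded subsets of $\R\times Y$. So \eqref{ode} has a maximal solution $f\in C^1([0,T_*);Y)$ with $f(0)=u_0$, and $T_*=\infty$ unless $\|f(t)\|_Y$ blows up in finite time.

The $L^2$ norm is conserved because $V$ is real. By \eqref{hardy}, the nonlinearities of two solutions $u,w\in C_tH^1$ differ in $L^2$ by at most $C(\|u\|_{H^1}+\|w\|_{H^1})^2\|u-w\|_{L^2}$. Gronwall's inequality gives the uniqueness claimed in Theorem \ref{maintheo}.

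The global argument rests on three propositions. The first two are estimates at a fixed time.

\begin{proposition}[Linear Decay]\label{prodecay}
For $t\geq0$ and $f\in Y$,
\[
\|e^{-it\Lambda}f\|_{L^\infty}\les(1+t)^{-3/2}\|\jp\xi^5\what f\|_{L^\infty}+(1+t)^{-19/12}\|f\|_Y.
\]
\end{proposition}

\begin{proposition}[Weighted Energy Estimate]\label{proW}
Let $t\geq0$, $f\in Y$ and $u=e^{-it\Lambda}f$, and set $M:=\|u\|_{L^2}+(1+t)^{3/2}\|u\|_{L^\infty}$. Then
\[
\|\N_t(f)\|_Y\les(1+t)^{-1}M^2\|f\|_Y.
\]
\end{proposition}

\begin{proposition}[Convergence of the Modified Profile]\label{proZ}
Let $p_0:=1/1000$ and $\e_0\leq1$. Suppose that $f\in C^1([0,T];Y)$ solves \eqref{ode} and that
\begin{equation}\label{slow}
\|f(t)\|_Y\leq\e_0(1+t)^{p_0},\qquad0\leq t\leq T.
\end{equation}
Then $g(t,\xi):=e^{-iB(t,\xi)}\what f(t,\xi)$ satisfies
\begin{equation}\label{cauchy}
\big\|\jp\xi^{10}\big(g(t_2)-g(t_1)\big)\big\|_{L^\infty}\les\e_0(1+t_1)^{-1/200},\qquad0\leq t_1\leq t_2\leq T.
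\end{equation}
\end{proposition}

They are proved in Sections \ref{seclin}, \ref{secW} and \ref{secZ} respectively. We will also use the embedding $\|\jp\xi^{12}\what f\|_{L^\infty}\les\|f\|_Y$ of Lemma \ref{lemelem}.

\begin{proof}[Proof of Theorem \ref{maintheo}]
Let $M(t)$ be the quantity in Proposition \ref{proW}, evaluated on the solution. It is continuous in $t$, and $M(0)\les\e_0$. Suppose that $M(t)\leq\e_1$ on some interval $[0,T]$ with $T<T_*$. Proposition \ref{proW} and Gronwall's inequality give
\[
\|f(t)\|_Y\leq\e_0(1+t)^{C\e_1^2}.
\]
Fix $\e_1$ so that $C\e_1^2\leq p_0$; then \eqref{slow} holds. Since $|g|=|\what f|$, the bound \eqref{cauchy} with $t_1=0$ yields $\|\jp\xi^{10}\what f(t)\|_{L^\infty}\les\e_0$. Proposition \ref{prodecay} and conservation of mass now give $M(t)\leq C_0\e_0$ on $[0,T]$, with $C_0$ independent of $T$.

If $\bar\e_0$ is small enough, then $M(0)<\e_1$ and $C_0\e_0\leq\e_1/2$. By continuity, $M(t)\leq C_0\e_0$ and \eqref{slow} hold on all of $[0,T_*)$. Hence $T_*=\infty$, and \eqref{decay} holds for $t\geq0$. By \eqref{cauchy}, $g(t)$ has a limit $f_+$ in $\jp\xi^{-10}L^\infty$, and letting $t_2\to\infty$ gives \eqref{scatt}. Finally, \eqref{eq} and \eqref{initdata} are invariant under $u(t,x)\mapsto\overline u(-t,x)$, which takes care of $t\leq0$.
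\end{proof}

\section{Proof of Proposition \ref{proW}}\label{secW}
We use Moser's product inequality \cite[Proposition 2.1]{M}: for an integer $n\geq0$ and $h_1,h_2\in H^n\cap L^\infty$,
\begin{equation}\label{moser}
\|\nabla^n(h_1h_2)\|_{L^2}\les\|h_1\|_{L^\infty}\|\nabla^nh_2\|_{L^2}+\|h_2\|_{L^\infty}\|\nabla^nh_1\|_{L^2}.
\end{equation}
We have $\|\rho\|_{L^1}+(1+t)^3\|\rho\|_{L^\infty}\leq M^2$. So \eqref{coulomb} with $r=1+t$ gives
\begin{equation}\label{V1}
\|V\|_{L^\infty}+t\|\nabla V\|_{L^\infty}\les(1+t)^{-1}M^2.
\end{equation}
Since $\what V=4\pi|\eta|^{-2}\what\rho$, Plancherel's theorem and \eqref{moser} give
\begin{equation}\label{V2}
\|\nabla^nV\|_{L^2}\les\|\nabla^{n-2}\rho\|_{L^2}\les\|u\|_{L^\infty}\|f\|_Y,\qquad2\leq n\leq N.
\end{equation}
Also $\jp\eta^2\what V\in L^1$, because $\what\rho\in L^1\cap L^\infty$.

\subsection{The Sobolev norm}
Although $V$ need not lie in $L^2$, the inequality \eqref{moser} with $n=N$ applies to $Vu$. To see this, remove from $V$ the frequencies $|\eta|\leq\delta$ and note that the removed part tends to $0$ in $W^{N,\infty}$ as $\delta\to0$. With \eqref{V1} and \eqref{V2} we obtain
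\[
\|\N_t(f)\|_{H^N}=\|Vu\|_{H^N}\les\big(\|V\|_{L^\infty}+\|u\|_{L^\infty}^2\big)\|f\|_Y\les(1+t)^{-1}M^2\|f\|_Y.
\]

\subsection{The weighted norm}
It remains to bound $x_j^2\N_t(f)$ in $L^2$ for $j=1,2,3$. Let
\[
\Gamma:=e^{-it\Lambda}x_je^{it\Lambda}=x_j-tv_j(D).
\]
Then $\|x_j^2\N_t(f)\|_{L^2}=\|\Gamma^2(Vu)\|_{L^2}$, and $\|\Gamma^ku\|_{L^2}=\|x_j^kf\|_{L^2}\leq\|f\|_Y$ for $k=0,1,2$. We have
\[
\Gamma^2V=V\Gamma^2+2[\Gamma,V]\Gamma+[\Gamma,[\Gamma,V]].
\]
Using $[x_j,V]=0$, $[x_j,v_j(D)]=i(\partial_jv_j)(D)$ and the Jacobi identity, this becomes
\[
\Gamma^2(Vu)=V\Gamma^2u-2t[v_j(D),V]\Gamma u-it[(\partial_jv_j)(D),V]u+t^2\big[v_j(D),[v_j(D),V]\big]u.
\]
Lemma \ref{lemcomm} bounds the three commutators, and so
\[
\|\Gamma^2(Vu)\|_{L^2}\les\big(\|V\|_{L^\infty}+t\|\nabla V\|_{L^\infty}\big)\|f\|_Y+t^2\|\nabla^2V\|_{L^2}\|u\|_{L^\infty}.
\]
By \eqref{V1}, \eqref{V2} and $t^2\|u\|_{L^\infty}^2\leq(1+t)^{-1}M^2$, the right side is $\les(1+t)^{-1}M^2\|f\|_Y$. \qed

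\section{Proof of Proposition \ref{proZ}}\label{secZ}
Define
\[
Q[f](\xi):=(2\pi)^{-3}\int_{\R^3}\frac{|\what f(\s)|^2}{|v(\xi)-v(\s)|}\,d\s.
\]
Since $|\what u|=|\what f|$, we have $\partial_tB=(1+t)^{-1}\varphi(\xi t^{-1/300})\,Q[f(t)]$.

\subsection{The leading term of the nonlinearity}

\begin{lem}\label{lemasym}
For $t\geq1$ and $f\in Y$,
\[
\|Q[f]\|_{L^\infty}\les\|f\|_Y^2,\qquad\big\|\what{\N_t(f)}-t^{-1}Q[f]\what f\,\big\|_{L^\infty}\les t^{-9/8}\|f\|_Y^3.
\]
\end{lem}

\begin{proof}
By homogeneity assume $\|f\|_Y=1$. Lemma \ref{lemelem} then gives $|\what f|\les\jp\xi^{-12}$. Let $u,\rho,V$ be as in \eqref{defV}.

\subsubsection*{The classical density}
Set $\mu(x):=0$ for $|x|\geq t$, and $\mu(tv(\s)):=(2\pi t)^{-3}\jp\s^5|\what f(\s)|^2$ for $\s\in\R^3$. By \eqref{jac},
\begin{equation}\label{push}
\int\psi(x)\mu(x)\,dx=(2\pi)^{-3}\int\psi(tv(\s))\,|\what f(\s)|^2\,d\s
\end{equation}
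for every bounded or nonnegative measurable $\psi$. In particular
\begin{equation}\label{Qmu}
t^{-1}Q[f](\xi)=\big(|x|^{-1}\ast\mu\big)(tv(\xi)).
\end{equation}
Both $\rho$ and $\mu$ have integral $\|f\|_{L^2}^2$. Both are $O(t^{-3})$ pointwise, $\mu$ by its definition and $\rho$ by Proposition \ref{prodecay}. Therefore
\begin{equation}\label{dens}
\|\what\rho\|_{L^\infty}+\|\what\mu\|_{L^\infty}\les1,\qquad\|\what\rho\|_{L^2}+\|\what\mu\|_{L^2}\les t^{-3/2}.
\end{equation}
The bound on $Q[f]$ follows from \eqref{Qmu} and \eqref{coulomb} with $r=t$.

\subsubsection*{One approximation, used twice}
Let
\[
F_\eta(\xi):=e^{it(\Lambda(\xi)-\Lambda(\xi-\eta))}\what f(\xi-\eta),\qquad G_\eta(\xi):=e^{it\eta\cdot v(\xi)}\what f(\xi).
\]
Taylor's formula gives $|\Lambda(\xi)-\Lambda(\xi-\eta)-\eta\cdot v(\xi)|\les|\eta|^2$. Together with \eqref{holder}, this shows that
\begin{equation}\label{FG}
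\|F_\eta\|_{L^\infty}+\|G_\eta\|_{L^\infty}\les1,\qquad\|F_\eta-G_\eta\|_{L^\infty}\les|\eta|^{1/2}+t|\eta|^2.
\end{equation}
By Parseval's identity and \eqref{push},
\[
\what\rho(\eta)=(2\pi)^{-3}\int\what f\;\overline{F_\eta}\,d\s,\qquad\what\mu(\eta)=(2\pi)^{-3}\int\what f\;\overline{G_\eta}\,d\s.
\]
As $\|\what f\|_{L^1}\les1$, we conclude that also
\begin{equation}\label{rhomu}
|\what\rho(\eta)-\what\mu(\eta)|\les|\eta|^{1/2}+t|\eta|^2.
\end{equation}

\subsubsection*{Conclusion}
Write $\what{Vu}$ as a convolution, and apply Fourier inversion to \eqref{Qmu}; the latter is legitimate because $|\eta|^{-2}\what\mu\in L^1$ by \eqref{dens}. We get
\[
\what{\N_t(f)}(\xi)-t^{-1}Q[f](\xi)\what f(\xi)=\frac1{2\pi^2}\int_{\R^3}\big[\what\rho(\eta)F_\eta(\xi)-\what\mu(\eta)G_\eta(\xi)\big]\frac{d\eta}{|\eta|^2}.
\]
Fix $r>0$. By \eqref{dens}--\eqref{rhomu} the bracket is $O(|\eta|^{1/2}+t|\eta|^2)$, so the region $|\eta|\leq r$ contributes $O(r^{3/2}+tr^3)$. By Cauchy--Schwarz, the region $|\eta|>r$ contributes at most a constant times
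\[
\big\||\eta|^{-2}\big\|_{L^2(|\eta|>r)}\big(\|\what\rho\|_{L^2}+\|\what\mu\|_{L^2}\big)\les r^{-1/2}t^{-3/2}.
\]
With $r=t^{-3/4}$ the total is $O(t^{-9/8})$.
\end{proof}

\subsection{Proof of \eqref{cauchy}}
For $t\geq1$, equation \eqref{ode} gives
\[
\partial_tg=ie^{-iB}\Big[\big(\what{\N_t(f)}-t^{-1}Q[f]\what f\,\big)+\Big(\frac1t-\frac{\varphi(\xi t^{-1/300})}{1+t}\Big)Q[f]\what f\,\Big].
\]
The coefficient of $Q[f]\what f$ in the second term is at most $t^{-2}$ if $|\xi|\leq t^{1/300}$. Otherwise it is at most $t^{-1}$, and then $|\what f|\les t^{-1/25}\|f\|_Y$ by \eqref{weight}. Lemma \ref{lemasym} and \eqref{slow} therefore give
\[
\|\partial_tg\|_{L^\infty}\les t^{-1-1/25}\|f(t)\|_Y^3\les\e_0\,t^{-1-1/25+3p_0}.
\]
Suppose first that $1\leq t_1\leq t_2\leq2t_1$, and let $H:=g(t_2)-g(t_1)$. Integrating the last bound, and using \eqref{weight} and \eqref{slow} once more, we find
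\[
|H|\les\e_0\,t_1^{-1/25+3p_0},\qquad\jp\xi^{12}|H|\les\e_0\,t_1^{p_0}.
\]
Hence
\[
\jp\xi^{10}|H|=|H|^{1/6}\big(\jp\xi^{12}|H|\big)^{5/6}\les\e_0\,t_1^{-1/150+4p_0/3}\leq\e_0\,t_1^{-1/200}.
\]
Summing a geometric series proves \eqref{cauchy} whenever $t_1\geq1$. The case $t_1<1$ follows, because $\jp\xi^{10}|g(t)|\les\e_0$ for $t\leq1$ by \eqref{weight} and \eqref{slow}. \qed

\appendix

\section{Auxiliary Estimates}
The tools in this appendix are standard ones. We include the proofs for completeness.

\subsection{Elementary inequalities}

\begin{lem}\label{lemelem}
For $f\in Y$ and $\xi,\eta\in\R^3$,
\begin{align}
|\what f(\xi-\eta)-\what f(\xi)|&\les|\eta|^{1/2}\|f\|_Y,\label{holder}\\
|\what f(\xi)|&\les\jp\xi^{-12}\|f\|_Y.\label{weight}
\end{align}
For $h\in L^1\cap L^\infty$, $r>0$ and $j=1,2$,
\begin{equation}\label{coulomb}
\big\||x|^{-j}\ast h\big\|_{L^\infty}\les r^{-j}\big(\|h\|_{L^1}+r^3\|h\|_{L^\infty}\big).
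\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{holder} is Morrey's embedding $H^2(\R^3)\subset C^{1/2}(\R^3)$ applied to $\what f$. Averaging it over $|\eta|\leq r\leq1$ gives
\[
|\what f(\xi)|\les r^{-3/2}\|\what f\|_{L^2(B(\xi,r))}+r^{1/2}\|f\|_Y\les\big(r^{-3/2}\jp\xi^{-48}+r^{1/2}\big)\|f\|_Y,
\]
and $r=\jp\xi^{-24}$ yields \eqref{weight}. For \eqref{coulomb}, split the kernel at $|x|=r$.
\end{proof}

\subsection{Proof of Proposition \ref{prodecay}}\label{seclin}
For $t\leq1$ it suffices to note that $\|\what f\|_{L^1}\les\|f\|_Y$. Let $t\geq1$ and $R:=t^{1/25}$. Put $h:=\chi(\xi/R)\what f$, where $\chi$ is a smooth cutoff equal to $1$ for $|\xi|\leq1$ and supported in $|\xi|\leq2$. Then $\|h\|_{H^2}\les\|f\|_Y$, and by Cauchy--Schwarz
\[
\|\what f-h\|_{L^1}\les R^{3/2-48}\|f\|_{H^{48}}\les t^{-19/12}\|f\|_Y.
\]
It remains to estimate $\int e^{i\phi}h\,d\xi$, where $\phi(\xi):=x\cdot\xi-t\Lambda(\xi)$ and $x\in\R^3$ is fixed. All derivatives below are taken in $\xi$. Set
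\[
y(\xi):=t^{-1/2}\nabla\phi=t^{-1/2}\big(x-tv(\xi)\big),\qquad\text{so that}\quad|\nabla y|+|\nabla^2y|\les t^{1/2}.
\]
The identity $e^{i\phi}=\jp y^{-2}(1-it^{-1/2}y\cdot\nabla)e^{i\phi}$ holds everywhere, including at a stationary point. Integrating by parts twice gives $\int e^{i\phi}h\,d\xi=\int e^{i\phi}L^2h\,d\xi$, where
\[
Lh:=ah+b\cdot\nabla h,\qquad b:=it^{-1/2}\jp y^{-2}y,\qquad a:=\jp y^{-2}+\operatorname{div}b.
\]
By the chain rule,
\[
|b|\leq t^{-1/2}\jp y^{-1},\qquad|a|+|\nabla b|\les\jp y^{-2},\qquad|\nabla a|\les t^{1/2}\jp y^{-3}+\jp y^{-2}.
\]
Since $L^2h=(a^2+b\cdot\nabla a)h+(2ab+(b\cdot\nabla)b)\cdot\nabla h+\sum_{j,k}b_jb_k\partial_j\partial_kh$, we obtain
\begin{equation}\label{L2h}
|L^2h|\les\jp y^{-4}|h|+t^{-1/2}\jp y^{-3}\big(|h|+|\nabla h|\big)+t^{-1}\jp y^{-2}|\nabla^2h|.
\end{equation}
By \eqref{jac}, the map $\xi\mapsto y$ is injective with Jacobian of modulus $t^{3/2}\jp\xi^{-5}$. Thus, for each fixed $q>3$,
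\begin{equation}\label{vol}
\int\jp y^{-q}\jp\xi^{-5}\,d\xi\les t^{-3/2},\qquad\int_{|\xi|\leq2R}\jp y^{-q}\,d\xi\les R^5t^{-3/2}=t^{-13/10}.
\end{equation}
The first bound, with $q=4$, shows that the first term of \eqref{L2h} has integral $\les t^{-3/2}\|\jp\xi^5\what f\|_{L^\infty}$. For the other two terms we use H\"older's inequality and the second bound, with $q=18/5$ and $q=4$ respectively. Their integrals are at most a constant times
\[
t^{-1/2}\big(t^{-13/10}\big)^{5/6}\|h\|_{W^{1,6}}+t^{-1}\big(t^{-13/10}\big)^{1/2}\|\nabla^2h\|_{L^2}\les t^{-19/12}\|h\|_{H^2},
\]
by the Sobolev embedding $H^2\subset W^{1,6}$. \qed

\subsection{Bounds on commutators}

\begin{lem}\label{lemcomm}
Let $a=\partial^\alpha\Lambda$ with $|\alpha|\in\{1,2\}$, let $\jp\eta^2\what V\in L^1$, and let $h\in L^2$. Then
\[
\|[a(D),V]h\|_{L^2}\les\|\nabla V\|_{L^\infty}\|h\|_{L^2},\qquad
\big\|\big[a(D),[a(D),V]\big]h\big\|_{L^2}\les\|\nabla^2V\|_{L^2}\|h\|_{L^\infty}.
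\]
\end{lem}

\begin{proof}
We start from the subordination formula
\[
\Lambda(\xi)=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-s}e^{-s|\xi|^2}\big)s^{-3/2}\,ds.
\]
The function $\partial^\beta e^{-s|\xi|^2}$ is the Fourier transform of $(-iz)^\beta(4\pi s)^{-3/2}e^{-|z|^2/4s}$, whose $L^1$ norm is $C_\beta s^{|\beta|/2}$. For $|\beta|\geq2$ the integral $\int_0^\infty e^{-s}s^{(|\beta|-3)/2}\,ds$ converges, so $\partial^\beta\Lambda$ is the Fourier transform of an integrable function. In particular $\partial_la=\what{k_l}$ with $k_l\in L^1$ for $l=1,2,3$, and
\[
a(\xi)-a(\xi-\eta)=\int_0^1\eta\cdot\nabla a(\xi-\eta+\theta\eta)\,d\theta=\sum_l\int_0^1\!\!\int_{\R^3}k_l(z)\,\eta_le^{-i\theta z\cdot\eta}\,e^{-iz\cdot(\xi-\eta)}\,dz\,d\theta.
\]
Let $\jp\eta\what W\in L^1$. Multiply this identity by $(2\pi)^{-3}\what W(\eta)\what h(\xi-\eta)$ and integrate in $\eta$. With $\tau_zh:=h(\cdot-z)$, the result is
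\begin{equation}\label{comm}
[a(D),W]h=-i\sum_l\int_0^1\!\!\int_{\R^3}k_l(z)\,(\tau_{\theta z}\partial_lW)\,\tau_zh\,dz\,d\theta.
\end{equation}
Minkowski's and H\"older's inequalities then give
\begin{equation}\label{commpq}
\|[a(D),W]h\|_{L^2}\les\|\nabla W\|_{L^p}\|h\|_{L^q},\qquad(p,q)=(\infty,2)\ \text{or}\ (2,\infty).
\end{equation}
This contains the first claim. Since $a(D)$ is bounded on $L^2$ and commutes with translations, \eqref{comm} also gives
\[
\big[a(D),[a(D),V]\big]h=-i\sum_l\int_0^1\!\!\int_{\R^3}k_l(z)\,[a(D),\tau_{\theta z}\partial_lV]\,\tau_zh\,dz\,d\theta.
\]
The second claim follows from \eqref{commpq} with $W=\tau_{\theta z}\partial_lV$ and $(p,q)=(2,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKLY} Y. Cho, S. Kwon, K. Lee and C. Yang, The modified scattering for Dirac equations of scattering-critical nonlinearity, arXiv:2208.12040.

\bibitem{CO} Y. Cho and T. Ozawa, On the semirelativistic Hartree-type equation, {\em SIAM J. Math. Anal.} 38 (2006), 1060--1074.

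\bibitem{ES} A. Elgart and B. Schlein, Mean field dynamics of boson stars, {\em Comm. Pure Appl. Math.} 60 (2007), 500--545.

\bibitem{FL} J. Fr\"ohlich and E. Lenzmann, Blowup for nonlinear wave equations describing boson stars, {\em Comm. Pure Appl. Math.} 60 (2007), 1691--1705.

\bibitem{HN} N. Hayashi and P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations, {\em Amer. J. Math.} 120 (1998), 369--389.

\bibitem{HL} S. Herr and E. Lenzmann, The Boson star equation with initial data of low regularity, {\em Nonlinear Anal.} 97 (2014), 125--137.

\bibitem{KP} J. Kato and F. Pusateri, A new proof of long-range scattering for critical nonlinear Schr\"odinger equations, {\em Differential Integral Equations} 24 (2011), 923--940.

\bibitem{KLY} S. Kwon, K. Lee and C. Yang, The modified scattering of 2 dimensional semi-relativistic Hartree equations, arXiv:2307.15886.

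\bibitem{LY} K. Lee and C. Yang, Long-range scattering for 2D Dirac--Hartree equations, arXiv:2608.12672.

\bibitem{L} E. Lenzmann, Well-posedness for semi-relativistic Hartree equations of critical type, {\em Math. Phys. Anal. Geom.} 10 (2007), 43--64.

\bibitem{M} A. Majda, {\em Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{NY} T. T. Nguyen and C. You, Modified scattering for long-range Hartree equations of infinite rank near vacuum, arXiv:2408.15860.

\bibitem{PX} B. Pausader and M. Xie, A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space, arXiv:2610.21002.

\bibitem{P} F. Pusateri, Modified scattering for the boson star equation, {\em Comm. Math. Phys.} 332 (2014), 1203--1234; arXiv:1308.6600.

\bibitem{VH} T. Van Hoose, Modified scattering for the Hartree nonlinear Schr\"odinger equation, arXiv:2407.18411.

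\end{thebibliography}

\end{document}
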